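\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{hypothesis}{Hypothesis}
\renewcommand{\thehypothesis}{\Alph{hypothesis}}

\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bS}{\mathbf \Sigma}
\newcommand{\bm}{\mathbf m}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\epsilon}
\newcommand{\LB}{\mathrm{LB}}
\newcommand{\TV}{d_{\mathrm{TV}}}
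\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sgn}{\mathrm{sgn}}

\title{A Conditional Super-Linear Time Lower Bound for\\ Robust Sparse Mean Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time needed to estimate the $k$-sparse mean of $\cN(\mu,\bI_d)$ when an $\eps$-fraction of the samples is adversarial. Pensia gave an algorithm that is subquadratic in $d$, built on Valiant's algorithm for the light bulb problem, and left open whether nearly-linear time is possible. We show that it is not, unless an unbalanced variant of the light bulb problem can itself be solved in almost-linear time. Under this hypothesis, for every $\eps>0$ and every error bound $R$, there are constants $k$ and $\delta>0$ such that error $R$ cannot be achieved in time $O(d^{1+\delta})$, with any number of samples. We prove the same for robust sparse PCA. Under a weaker hypothesis, which concerns a single correlated pair, we show that the coordinate-wise median is optimal up to a constant factor among almost-linear time estimators, for each fixed $k$ and all small $\eps$. The proofs use a hybrid argument with a hierarchy of decoys, which amplifies a correlation between two groups of coordinates into a correlation among arbitrarily many.
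\end{abstract}

\section{Introduction}\label{sec:intro}

Estimating the mean of a distribution from its samples is among the most basic tasks in statistics. In high dimensions, a small fraction of outliers can ruin the classical estimators. Beginning with \cite{DKKLMS16,LRV16}, a large literature has designed efficient estimators that withstand the following adversary; see \cite{DK23}.

\begin{definition}[Strong Contamination Model]\label{def:contamination}
Fix $\eps\in(0,1/2)$. The algorithm chooses $n$, and $n$ independent samples are drawn from a distribution $P$. An adversary sees them and overwrites at most $\lceil\eps n\rceil$ of them. The algorithm receives the result, called an \emph{$\eps$-corrupted} set of samples from $P$.
\end{definition}

We are interested in means that are $k$-sparse, that is, have at most $k$ non-zero entries, with $k$ far smaller than the dimension $d$.

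\begin{problem}[Gaussian Robust Sparse Mean Estimation]\label{prob:rsme}
Given $k$, $\eps$, and an $\eps$-corrupted set of samples from $\cN(\mu,\bI_d)$ with $\mu$ $k$-sparse, output an estimate $\widehat\mu$. An algorithm has \emph{error} $R$ if $\|\widehat\mu-\mu\|_2\le R$ with probability at least $0.8$, for every such $\mu$, every adversary, and all large $d$.
\end{problem}

Error $\widetilde O(\eps)$, with no dependence on $k$ or $d$, is achievable in polynomial time from $\poly(k,\log d,1/\eps)$ samples \cite{BDLS17}. The dependence of the runtime on the dimension was reduced to $d^2$ in \cite{DKKPS19}. Pensia \cite{Pen24} then obtained error $O(\eps\sqrt{\log(1/\eps)})$ in time $d^{1.62+3/q}\,\poly(\log d,k^q,1/\eps^q)$ for any $q\ge3$.

Two neighboring problems can be solved in time nearly linear in the size of their input. Without outliers, one thresholds the sample mean. Without sparsity, there are the robust estimators of \cite{CDG19,DHL19}. This suggests the following question, which \cite{Pen24} traces to talks by Diakonikolas and by Cheng and leaves open.

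\begin{question}\label{q:linear}
\emph{Can Problem~\ref{prob:rsme} be solved, with error independent of $k$ and $d$, in time $d\cdot\poly(k,\log d,1/\eps)$?}
\end{question}

The usual tools for lower bounds do not settle this. Reductions from planted clique and statistical query bounds \cite{DKS17,BB20} explain why about $k^2$ samples are needed. With more samples the problem is in polynomial time, and its exponent depends on fast matrix multiplication. The subquadratic algorithms of \cite{Pen24,IP26} both rely on G.~Valiant's algorithm \cite{Val15} for finding correlated coordinates, which was designed for the light bulb problem \cite{Val88}. One may ask whether this reliance is an accident.

\begin{question}\label{q:necessary}
\emph{Would a nearly-linear time robust sparse estimator yield a nearly-linear time algorithm for correlation detection?}
\end{question}

We answer Question~\ref{q:necessary} affirmatively for an unbalanced form of correlation detection. This gives a conditional negative answer to Question~\ref{q:linear}.

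\subsection{Our Results}\label{sec:results}

Our starting point is the following planted problem.

\begin{problem}[Light Bulb Problem $\LB(M,N,s,\rho)$]\label{prob:lb}
An index $j^*\in[M]$ and a set $S\subset[N]$ of size $s$ are chosen uniformly at random and hidden. The algorithm may draw independent samples $(y,x)\in\R^M\times\R^N$, at cost $M+N$ each. All entries are independent standard Gaussians, except that
\[
y_{j^*}=\frac{\rho}{\sqrt s}\sum_{i\in S}x_i+\sqrt{1-\rho^2}\,\xi ,
\]
where $\xi$ is a fresh standard Gaussian. The goal is to find $j^*$.
\end{problem}

For $s=1$ this is the Gaussian light bulb problem with lists of sizes $M$ and $N$. For general $s$, it asks which of $M$ responses follows a sparse linear model in $N$ features. Each list on its own is pure noise, and exactly $s$ pairs are correlated, each with correlation $\rho/\sqrt s$. Checking all pairs takes time $\widetilde O(MN)$.

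For constants $\beta,\rho\in(0,1)$ and $s\in\mathbb N$, call $(\beta,s,\rho)$ \emph{$\gamma$-hard} if every algorithm with runtime $O(N^{1+\gamma})$ solves $\LB(\lceil N^\beta\rceil,N,s,\rho)$ with probability less than $0.9$ for all but finitely many $N$.

\begin{hypothesis}[One Partner]\label{hyp:A}
For every $\beta\in(0,1)$ there are $\rho\in(0,1)$ and $\gamma>0$ such that $(\beta,1,\rho)$ is $\gamma$-hard.
\end{hypothesis}

\begin{hypothesis}[Many Partners]\label{hyp:B}
There is $\rho\in(0,1)$ such that for every $\beta\in(0,1)$ there are $s\in\mathbb N$ and $\gamma>0$ for which $(\beta,s,\rho)$ is $\gamma$-hard.
\end{hypothesis}

Both hypotheses say that when every pairwise correlation is a small enough constant, the time spent per feature must grow as \emph{some} power of $M$. Hypothesis~\ref{hyp:B} implies Hypothesis~\ref{hyp:A} (Appendix~\ref{app:hyp}). Both are consistent with all algorithms we know (Section~\ref{sec:related}). Our main result is the following.

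\begin{theorem}[Robust Sparse Mean Estimation Needs Super-Linear Time]\label{thm:mean}
Assume Hypothesis~\ref{hyp:B}. For every $\eps\in(0,1/2)$ and $R>0$ there are $k\in\mathbb N$ and $\delta>0$ such that no algorithm for Problem~\ref{prob:rsme} with runtime $O(d^{1+\delta})$ has error $R$.
\end{theorem}

The theorem does not restrict the number of samples. It rules out every runtime of the form $d^{1+o(1)}f(k,\eps)$ combined with any error bound that depends only on $\eps$. It therefore also applies to every family of distributions containing the isotropic Gaussians, such as those of \cite{IP26}.

The hypothesis about a single pair already determines the best error in almost-linear time when $\eps$ is small relative to $k$.

\begin{theorem}[Optimality of the Coordinate-Wise Median]\label{thm:median}
Assume Hypothesis~\ref{hyp:A}. For every $k\ge3$ there are $\delta,\eps_0>0$ such that, for every $\eps<\eps_0$, no algorithm for Problem~\ref{prob:rsme} with runtime $O(d^{1+\delta})$ has error $\eps\sqrt k/12$.
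\end{theorem}

The $k$ largest entries of the coordinate-wise median give error $O(\eps\sqrt k)$ in nearly-linear time, whereas the minimax error is $\Theta(\eps)$.

We next consider the second problem of \cite{Pen24}, robust sparse PCA. Here the clean samples come from $\cN(0,\bI_d+\eta vv^\top)$ for a $k$-sparse unit vector $v$. Without outliers, $v$ can be estimated in nearly-linear time by first selecting the coordinates of largest variance \cite{JL09}.

\begin{theorem}[Robust Sparse PCA Needs Super-Linear Time]\label{thm:pca}
Assume Hypothesis~\ref{hyp:B}. For every $\eps\in(0,1/2)$, $\eta>0$ and $\kappa\in(0,1)$ there are $k\in\mathbb N$ and $\delta>0$ such that no algorithm with runtime $O(d^{1+\delta})$ does the following for all large $d$ and all $k$-sparse unit vectors $v$: given $\eps$-corrupted samples from $\cN(0,\bI_d+\eta vv^\top)$, it outputs with probability at least $0.8$ a unit vector $\widehat v$ with $\langle\widehat v,v\rangle^2\ge\kappa$.
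\end{theorem}

These results have clear limits. They are conditional. The hypotheses are formulated here, and we cannot derive them from the hardness of the balanced problem, where $M=N$. The exponent $\delta$ shrinks as $R/\eps$ grows, so we do not match the known upper bounds. The underlying reduction, Theorem~\ref{thm:amplify}, is unconditional. Section~\ref{sec:discussion} returns to these points.

\subsection{Overview of Techniques}\label{sec:overview}

\paragraph{Hiding a Mean from Every Marginal}
Split the support of $\mu$ into $r$ blocks, and let each block carry a mean of norm about $\eps$. If the outliers move in the opposite direction by a constant in every block, then each block on its own can be made to look exactly like pure noise. The same outliers serve all the blocks, so the hidden mean has norm about $\eps\sqrt r$. It is visible only through correlations between different blocks. Our task is to show that these are hard to detect for large $r$.

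\paragraph{Why a Direct Reduction Fails}
A light bulb instance has two sides, each of them pure noise. Suppose a reduction computes each output coordinate from one side. If a group of coordinates is distributed as $\cN(0,\bI)$ and is $\eps$-close to $\cN(\mu',\bI)$, then $\|\mu'\|_2=O(\eps)$. Such a reduction can thus hide a mean of norm only $O(\eps)$, and an estimator with a larger error may safely output zero. We need to pass from two sides to many.

\paragraph{Adding One Block at a Time}
It is natural to argue that a structure with $a$ blocks is indistinguishable from one with $a-1$ blocks. To use a light bulb instance for this step, the reduction must plant the first $a-1$ blocks itself. It then knows where they are, and it can find the last block by one linear scan. The step is therefore easy, and no contradiction results.

\paragraph{Decoys}
We restore hardness by planting $M$ independent copies of the structure with $a-1$ blocks. Deciding whether one of them has acquired an $a$-th block is now a light bulb problem with $M$ responses. The data with these decoys are not a valid input for the estimator, so we also have to show that the estimator cannot notice the decoys. Each decoy has fewer blocks than the structure we started with, and this allows an induction on $a$.

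\paragraph{Paying for the Decoys}
Inserting $M$ decoys takes $M$ hybrid steps, so the estimator's advantage in each step must be well below $1/M$. To ensure this, we hide these steps among a polynomially larger number of smaller decoys. The result is a hierarchy $M_2\gg M_3\gg\dots\gg M_r$ of polynomial sizes. This is why the hypotheses concern unbalanced instances.

\subsection{Related Work}\label{sec:related}

\paragraph{Robust Sparse Estimation}
The closest earlier work is \cite{Pen24}, which reduces robust sparse estimation to correlation detection. Our reduction goes in the opposite direction. Iakovidis and Pensia \cite{IP26} extend quadratic and subquadratic runtimes to broader families of distributions. The lower bounds of \cite{DKS17,BB20} concern the sample size or the error of polynomial-time algorithms. The memory--sample tradeoffs of \cite{DS18,GHPS26} for planted correlations concern algorithms with limited memory or communication. We know of no earlier super-linear time lower bound, conditional or not, for general algorithms that may use $\poly(k,\log d,1/\eps)$ samples.

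\paragraph{Fast Correlation Detection}
For $M=N$ and constant correlation, Valiant's exponent $1.62$ was improved to $2\omega/3$ in \cite{KKK18}; see also \cite{Alm19,AZ23}. This is at most $3/2$ by the recent bound $\omega\le9/4$ \cite{Ope26}. For $M\ll N$, adding up the features in groups, as Valiant does, gives time roughly $N\sqrt M$. The later refinements lower the exponent of $M$, but we know no way to make it vanish.

Hashing is the other known approach. For pairwise correlation $\sigma$, a data structure of size $M^{1+u}$ on the responses can handle each feature in time $M^{q+o(1)}$ when $\sqrt q+\sigma\sqrt u\ge\sqrt{1-\sigma^2}$. This tradeoff is optimal in a broad model of hashing algorithms \cite{ALRW17}. It gives almost-linear time when $\sigma^2\ge\beta$, which is why the hypotheses choose $\rho$ or $s$ after $\beta$. As $\sigma\to0$ with $\beta$ fixed, it gives $q\to1$. Several fine-grained conjectures have recently been refuted \cite{AV26,ALPPW26}, so new ones call for caution. We see no way to apply those algorithms to Problem~\ref{prob:lb}.

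\paragraph{Techniques}
Hybrid arguments go back to \cite{GM84}. Repeating a weak distinguisher on re-randomized instances is standard, and \cite{HS23} develops hardness amplification for planted problems. Our clipped likelihood ratio is a variant of the devices in \cite{MW15,BBH18}. Outliers that cancel a shift of the mean appear in \cite{DKS17,BB20}. To our knowledge, the hierarchy of decoys is new.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation}
We write $\phi$ and $\Phi$ for the standard Gaussian density and distribution function, and $\phi_\theta$ for the density of $\cN(\theta,1)$. Total variation distance is $\TV$. The positive and negative parts of a function $h$ are $h_+$ and $h_-$. Only $d$, $M$ and $N$ grow. All other parameters are constants, on which $O(\cdot)$ may depend.

Algorithms run on a real RAM with built-in constants, elementary functions, and uniform and Gaussian random numbers. A sample in $\R^d$ costs time $d$. Runtime bounds hold on all inputs, as can be enforced with a clock.

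\subsection{Planted Structures}

Fix block sizes $s_1=1,s_2,\dots,s_r$. Put $k_a=s_1+\dots+s_a$ and $k=k_r$. A \emph{structure} is a distribution $D$ on $\R^k$ whose first coordinate is $\cN(0,1)$. Its marginal on the first $k_a$ coordinates is $D_a$.

\begin{definition}[Detection]\label{def:detect}
To \emph{plant} $D$ in dimension $d$, choose a uniformly random ordered tuple of $k$ distinct coordinates, once and for all. In each sample, this tuple is drawn from $D$ and the other coordinates are independent standard Gaussians. An algorithm \emph{detects} $D$ if, for all large $d$, its acceptance probability when $D$ is planted exceeds its acceptance probability on $\cN(0,\bI_d)$ by at least $1/2$.
\end{definition}

Let $P_{s,\rho}$ be the joint law of $(y_{j^*},(x_i)_{i\in S})$ in Problem~\ref{prob:lb}. The next definition says that each block can be attached to the preceding ones by processing a sample of $P_{s,\rho}$ entry by entry.

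\begin{definition}[Buildable Structure]\label{def:build}
A structure $D$ is \emph{buildable} from $(s_a,\rho_a)_{a=2}^r$ if for each $a\in\{2,\dots,r\}$ there are a random seed $W$ and randomized maps $F(y,w)\in\R^{k_{a-1}}$ and $G(x,w)\in\R$ with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item For every fixed $w$ and $Z\sim\cN(0,1)$, we have $F(Z,w)\sim D_{a-1}$ and $G(Z,w)\sim\cN(0,1)$.
\item If $(Y,X)\sim P_{s_a,\rho_a}$ is independent of $W$, then $\big(F(Y,W),G(X_1,W),\dots,G(X_{s_a},W)\big)\sim D_a$.
\end{enumerate}
Each application of $F$ or $G$ uses fresh internal randomness. We require that $W$, $F$ and $G$, and hence every $D_a$, can be sampled in expected constant time.
\end{definition}

In our applications the last requirement holds by rejection sampling from a Gaussian.

\subsection{From Estimation to Detection}

\begin{lemma}[Coupling]\label{lem:couple}
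Let $\TV(P,Q)\le\eps/10$. For every $n$ there is an adversary whose $\eps$-corrupted set of $n$ samples from $P$ can be coupled to equal $n$ independent samples from $Q$ with probability at least $0.9$.
\end{lemma}
\begin{proof}
Couple each sample from $P$ optimally with a sample from $Q$. By Markov's inequality, at most $\eps n$ pairs differ with probability at least $0.9$. The adversary draws the $Q$-samples conditionally on the clean samples, and substitutes them if its budget allows.
\end{proof}

\begin{lemma}\label{lem:est-to-det}
Suppose $\TV(D,\cN(\mu_0,\bI_k))\le\eps/10$ and $\|\mu_0\|_2>2R$. Then an algorithm for Problem~\ref{prob:rsme} with error $R$ and runtime $T(d)\ge d$ yields an algorithm that detects $D$ in time $O(T(d))$.
\end{lemma}
\begin{proof}
Accept if $\|\widehat\mu\|_2>R$. On $\cN(0,\bI_d)$ this happens with probability at most $0.2$. If $D$ is planted, condition on its position. Each sample is then $\eps/10$-close to $\cN(\mu,\bI_d)$, where $\mu$ is $k$-sparse and $\|\mu\|_2>2R$. By Lemma~\ref{lem:couple}, we accept with probability at least $0.8-0.1=0.7$.
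\end{proof}

\subsection{A Bounded Approximation of a Gaussian Shift}

The likelihood ratio $\phi_\theta/\phi$ is unbounded. We use a clipped version, whose properties are proved in Appendix~\ref{app:clip}.

\begin{lemma}[Clipped Shift]\label{lem:clip}
Let $r\ge1$, $L=3+\sqrt{2\ln r}$ and $0<\theta\le1/L$. Define
\[
h(x)=\big(e^{\theta(x-\theta/2)}-1\big)\,\mathbf 1\{|x-\theta/2|\le L\},\qquad \tau=\int h_+\phi .
\]
Then (a) $\int h\phi=0$, $h>-1$ and $|h|\le2\theta L$; (b) $\TV\big((1+h)\phi,\phi_\theta\big)\le\theta/(50r)$; and (c) $\theta/3\le\tau\le2\theta/5$.
\end{lemma}

\section{Robust Sparse Mean Estimation Needs Super-Linear Time}\label{sec:main}

Our main technical result turns a detector for any buildable structure into an algorithm for the light bulb problem.

\begin{theorem}[Amplification]\label{thm:amplify}
Let $r\ge3$, let $D$ be buildable from $(s_a,\rho_a)_{a=2}^r$, and fix $1>\beta_2>\dots>\beta_r>\beta_{r+1}=0$. Suppose that an algorithm $\cA$ with runtime $T(d)\ge d$ detects $D$. Then there are $a\in\{2,\dots,r\}$ and an algorithm with runtime
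\[
O\big(N^{2\beta_{a+1}}\,T(2N)\log^2N\big)
\]
that solves $\LB(\lceil N^{\beta_a}\rceil,N,s_a,\rho_a)$ with probability at least $0.9$ for infinitely many $N$.
\end{theorem}

\paragraph{Organization}
Section~\ref{sec:blueprint} describes the hybrids, and Section~\ref{sec:embed} embeds a light bulb instance between two consecutive ones. Section~\ref{sec:proof-amplify} proves Theorem~\ref{thm:amplify}. Sections~\ref{sec:proof-mean} and~\ref{sec:proof-median} deduce Theorems~\ref{thm:mean} and~\ref{thm:median}.

\subsection{Blueprint of the Reduction}\label{sec:blueprint}

Let $N$ be large. Set $d=2N$ and $M_a=\lceil N^{\beta_a}\rceil$, so that $M_{r+1}=1$. An \emph{$a$-object} is an ordered tuple of $k_a$ coordinates that is drawn from $D_a$ in every sample. A $1$-object is just a noise coordinate.

A \emph{configuration} is a vector $\bm=(m_2,\dots,m_r)$ of non-negative integers with $M_2+\sum_ak_am_a\le N$. It defines a random sample oracle $\cH(\bm)$. First, place $m_a$ many $a$-objects for each $a$, at uniformly random disjoint positions in $[d]$. Then, in each sample, draw the objects independently and fill the other coordinates with independent standard Gaussians. Let $\pi(\bm)$ be the probability that $\cA$ accepts $\cH(\bm)$.

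Write $\be_a$ for the configuration consisting of one $a$-object, and put $\be_1=\mathbf 0$. Since $\cA$ detects $D$,
\begin{equation}\label{eq:gap}
\pi(\be_r)-\pi(\mathbf 0)\ge1/2 .
\end{equation}
An \emph{upgrade at level $a$} changes $\bm$ to $\bm-\be_{a-1}+\be_a$. It is \emph{legal} if $a=2$ or $m_{a-1}\ge M_a$. A \emph{stage at level $a$} is a sequence of at most $rM_{a+1}$ consecutive legal upgrades at level $a$.

\begin{lemma}[The Path of Hybrids]\label{lem:path}
For all large $N$, the configurations $\mathbf 0$ and $\be_r$ are joined by an explicit path of $2r-3$ stages, each traversed forwards or backwards. The levels of these stages do not depend on $N$.
\end{lemma}
\begin{proof}
Let $\bc=\sum_{a=2}^{r-1}M_{a+1}\be_a$ be the configuration of decoys. We use three segments:
\[
\mathbf 0\;\longrightarrow\;\bc+\be_{r-1}\;\longrightarrow\;\bc+\be_r\;\longleftarrow\;\be_r .
\]
For $2\le a\le r-1$ put $t_a=1+\sum_{b=a}^{r-1}M_{b+1}$, and note that $t_a\le rM_{a+1}$.

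In the first segment, for $a=2,\dots,r-1$ in turn, perform $t_a$ upgrades at level $a$. For $a\ge3$, this stage starts with $t_{a-1}$ many $(a-1)$-objects and ends with $t_{a-1}-t_a=M_a$ of them. So all its upgrades are legal. At the end there are $t_{r-1}=M_r+1$ many $(r-1)$-objects, and the configuration is $\bc+\be_{r-1}$.

The second segment is a single upgrade at level $r$. It is legal because $m_{r-1}=M_r+1$.

The third segment starts from $\be_r$ and performs $t_a-1$ upgrades at level $a$, for $a=2,\dots,r-1$. The same count shows that these upgrades are legal and that the segment ends at $\bc+\be_r$.

There are never more than $t_2$ objects, and $M_2+kt_2=O(N^{\beta_2})\le N$. Hence all the vectors along the path are configurations.
\end{proof}

\subsection{Embedding a Light Bulb Instance in an Upgrade}\label{sec:embed}

Algorithm~\ref{alg:embed} simulates a sample oracle in dimension $d$, given a source of pairs $(y,x)\in\R^{M_a}\times\R^N$.

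\begin{algorithm}[h]
\caption{\textsc{Embed}$(\bm,a)$}\label{alg:embed}
\begin{algorithmic}[1]
\Require A legal upgrade at level $a$ from $\bm$, and $W,F,G$ from Definition~\ref{def:build} for level $a$.
\State Choose a uniformly random permutation $\sigma$ of $[d]$.
\For{each requested sample}
\State Draw $(y,x)$ from the source, and draw a seed $w\sim W$.
\State List $F(y_j,w)$ for $j\in[M_a]$, followed by $G(x_i,w)$ for $i\in[N]$.
\State If $a\ge3$, append $m_{a-1}-M_a$ independent draws from $D_{a-1}$.
\State For each $b\in\{2,\dots,r\}\setminus\{a-1\}$, append $m_b$ independent draws from $D_b$.
\State Pad to length $d$ with independent standard Gaussians, permute by $\sigma$, and output.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:embed}
If the source consists of independent standard Gaussians, then \textsc{Embed}$(\bm,a)$ is distributed as $\cH(\bm)$. If the source is an instance of $\LB(M_a,N,s_a,\rho_a)$, with any fixed $(j^*,S)$, then it is distributed as $\cH(\bm-\be_{a-1}+\be_a)$. Each sample takes expected time $O(d)$.
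\end{lemma}
\begin{proof}
Before padding, the list has at most $N+M_2+\sum_bk_bm_b\le d$ entries. Different samples are independent given $\sigma$, so consider one sample and condition on $w$.

In the first case, property (i) shows that the tuples $F(y_j,w)$ and the numbers $G(x_i,w)$ are independent, with laws $D_{a-1}$ and $\cN(0,1)$. These laws do not depend on $w$. Together with the appended draws, the list therefore contains exactly the objects counted by $\bm$.

In the second case, the same holds for all $j\ne j^*$ and $i\notin S$. These entries are thus jointly independent of $w$ and of the tuple $\big(F(y_{j^*},w),(G(x_i,w))_{i\in S}\big)$. After averaging over $w$, this tuple has law $D_a$ by property (ii). So one $(a-1)$-object has been replaced by an $a$-object.

In both cases, $\sigma$ makes the positions of the objects uniformly random.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:amplify}}\label{sec:proof-amplify}

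\begin{proof}
By \eqref{eq:gap} and Lemma~\ref{lem:path}, for each large $N$ the value of $\pi$ changes by at least $1/(4r)$ across some stage. The number of stages is constant, so one of them has this property for infinitely many $N$. Fix this stage and such an $N$. Let $a$ be its level and $\bm^0,\dots,\bm^t$ its configurations, where $t\le rM_{a+1}$.

We are given an instance of $\LB(M_a,N,s_a,\rho_a)$. For $J\subseteq[M_a]$, a \emph{$J$-trial} does the following. It picks $\ell\in\{0,\dots,t-1\}$ uniformly at random and runs $\cA$ on \textsc{Embed}$(\bm^\ell,a)$. The source is the given instance, with every $y_j$ for $j\notin J$ replaced by a fresh Gaussian.

If $j^*\notin J$, this source is pure noise. If $j^*\in J$, it is distributed as the original instance. By Lemma~\ref{lem:embed}, the trial accepts in these two cases with probabilities
\[
p_0=\frac1t\sum_{\ell=0}^{t-1}\pi(\bm^\ell)\qquad\text{and}\qquad p_1=\frac1t\sum_{\ell=1}^{t}\pi(\bm^\ell),
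\]
whatever the values of $j^*$ and $S$. Their difference telescopes:
\[
|p_1-p_0|=\frac{|\pi(\bm^t)-\pi(\bm^0)|}{t}\ge\alpha:=\frac1{4r^2M_{a+1}} .
\]

Trials use fresh samples and fresh randomness, so they are independent given $(j^*,S)$. By Hoeffding's inequality, $O(\alpha^{-2}\log N)$ many $J$-trials estimate the acceptance probability to within $\alpha/8$, except with probability $N^{-2}$. We estimate $p_0$ by taking $J=\emptyset$. For any other $J$, we declare that $j^*\in J$ if its estimate differs from that of $p_0$ by more than $\alpha/2$. This answer is correct whenever both estimates are accurate. Binary search finds $j^*$ using $O(\log N)$ such tests, with probability $1-o(1)$.

The algorithm $\cA$ requests at most $T(d)/d$ samples, so a trial takes expected time $O(T(d))$. The total expected time is $O(M_{a+1}^2T(2N)\log^2N)$. Stopping at $100$ times this bound loses at most $0.01$ in the success probability.
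\end{proof}

\begin{corollary}\label{cor:hard}
Assume Hypothesis~\ref{hyp:A} or~\ref{hyp:B}, and let $r\ge3$. There are $(s_a,\rho_a)_{a=2}^r$ and $\delta>0$ such that no structure buildable from $(s_a,\rho_a)_{a=2}^r$ can be detected in time $O(d^{1+\delta})$. Under Hypothesis~\ref{hyp:A}, all $s_a$ equal $1$. Under Hypothesis~\ref{hyp:B}, all $\rho_a$ equal the constant $\rho$ of that hypothesis.
\end{corollary}
\begin{proof}
Let $\beta_2=1/2$. Given $\beta_a$, use the hypothesis to choose $s_a,\rho_a,\gamma_a$ so that $(\beta_a,s_a,\rho_a)$ is $\gamma_a$-hard. If $a<r$, set $\beta_{a+1}=\min\{\beta_a,\gamma_a\}/4$. Finally, put $\beta_{r+1}=0$ and $\delta=\min_a\gamma_a/4$.

Suppose a detector has runtime $O(d^{1+\delta})$. For some $a$, Theorem~\ref{thm:amplify} gives an algorithm for $\LB(\lceil N^{\beta_a}\rceil,N,s_a,\rho_a)$ with runtime $O(N^{1+\delta+2\beta_{a+1}}\log^2N)$. Since $\delta+2\beta_{a+1}\le3\gamma_a/4$, this contradicts $\gamma_a$-hardness.
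\end{proof}

\subsection{Proof of Theorem~\ref{thm:mean}}\label{sec:proof-mean}

\begin{proof}
Let $\rho$ be the constant of Hypothesis~\ref{hyp:B}. Put $p=\eps/20$, $L=3+\sqrt{2\ln r}$ and $\theta=p/(2L)$, where $r\ge3$ is so large that $\rho\theta\sqrt r>2R$. Take $s_2,\dots,s_r$ and $\delta$ from Corollary~\ref{cor:hard}, and let $k=k_r$.

\emph{The structure.} The function $h$ of Lemma~\ref{lem:clip} satisfies $|h|\le p$. Define
\[
f_0=(1+h)\,\phi\qquad\text{and}\qquad f_1=\Big(1-\frac{1-p}{p}\,h\Big)\phi .
\]
These are probability densities, and $(1-p)f_0+pf_1=\phi$.

Let $u_a=s_a^{-1/2}(1,\dots,1)\in\R^{s_a}$. Under $P_{s_a,\rho}$, the law of $X$ given $Y=y$ is
\[
K_a(y)=\cN\big(\rho y\,u_a,\ \bI-\rho^2u_au_a^\top\big).
\]
If $y\sim\cN(t,1)$, a draw from $K_a(y)$ has law $\cN(\rho t\,u_a,\bI)$. For $z\in\{0,1\}$, let $B_{a,z}$ be the law of a draw from $K_a(y)$ when $y$ has density $f_z$. Define
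\[
D=(1-p)\bigotimes_{a=1}^rB_{a,0}+p\bigotimes_{a=1}^rB_{a,1}.
\]
Each block has marginal $(1-p)B_{a,0}+pB_{a,1}=\cN(0,\bI)$. In particular, $D$ is a structure.

\emph{It is buildable.} We use no seed, and we let $G$ be the identity. The map $F(y)$ first draws a bit $Z$ with $\Pr[Z=1]=pf_1(y)/\phi(y)$. It then draws blocks $1,\dots,a-1$ independently from $B_{1,Z},\dots,B_{a-1,Z}$.

If $Y\sim\cN(0,1)$, then $\Pr[Z=1]=p$, which gives (i). Moreover, $Y$ has density $f_z$ given $Z=z$. If $(Y,X)\sim P_{s_a,\rho}$, then $Z$ and $X$ are independent given $Y$. Hence, given $Z=z$, the block $X$ has law $B_{a,z}$ and is independent of the earlier blocks. This gives (ii).

\emph{It hides a large mean.} Let $\mu_0=\rho\theta\,(u_1,\dots,u_r)$, so that $\|\mu_0\|_2=\rho\theta\sqrt r>2R$. By data processing and Lemma~\ref{lem:clip}(b),
\[
\TV\big(D,\cN(\mu_0,\bI_k)\big)\le p+\sum_{a=1}^r\TV\big(B_{a,0},\cN(\rho\theta u_a,\bI)\big)\le p+r\,\TV(f_0,\phi_\theta)\le p+\frac\theta{50}\le\frac\eps{10}.
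\]
By Lemma~\ref{lem:est-to-det}, an estimator with error $R$ and runtime $O(d^{1+\delta})$ would detect $D$ in time $O(d^{1+\delta})$. This contradicts Corollary~\ref{cor:hard}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:median}}\label{sec:proof-median}

Under Hypothesis~\ref{hyp:A} the correlations $\rho_a$ may be tiny, so we need a different structure. We first show that every small perturbation of a product distribution that preserves the marginals is buildable.

\begin{lemma}\label{lem:perturb}
Let $\nu$ be a distribution with full support on a finite set $\Omega$. Let $(A_\omega)_{\omega\in\Omega}$ be densities, each samplable in expected constant time, with $\sum_\omega\nu(\omega)A_\omega=\phi$. Let $Q$ be a distribution on $\Omega^k$ whose one-dimensional marginals all equal $\nu$, and suppose $|Q/\nu^{\otimes k}-1|\le\xi\le1/2$ everywhere. Let $D$ be the law obtained by drawing a word from $Q$ and replacing each letter $\omega$, independently, by a draw from $A_\omega$. If $\rho_a\ge8|\Omega|\xi$ for all $a$, then $D$ is buildable from $(1,\rho_a)_{a=2}^k$.
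\end{lemma}
\begin{proof}
Fix $a$, and let $Q_a$ be the marginal of $Q$ on the first $a$ letters. By averaging, $|Q_a/\nu^{\otimes a}-1|\le\xi$, and likewise for $Q_{a-1}$. For $u\in\Omega^{a-1}$ and $\omega\in\Omega$, set
\[
\Delta(u,\omega)=\frac{Q_a(u,\omega)}{Q_{a-1}(u)\,\nu(\omega)}-1 .
\]
Then $|\Delta|\le2\xi/(1-\xi)\le4\xi$. Also, $\Delta$ has mean zero over $u\sim Q_{a-1}$ for each $\omega$, and mean zero over $\omega\sim\nu$ for each $u$.

For $(Y,X)\sim P_{1,\rho_a}$, the signs of $Y$ and $X$ are uniform and have correlation $\bar\rho=\frac2\pi\arcsin\rho_a\ge\rho_a/2$. Let the seed $W$ be uniform on $\Omega$, and define
\[
f_w(u)=\frac{|\Omega|\,\Delta(u,w)}{\bar\rho},\qquad g_w(\omega)=\mathbf 1\{\omega=w\}-\nu(w).
\]
Both functions are bounded by $1$ in absolute value. They have mean zero under $Q_{a-1}$ and $\nu$, respectively. Let $F(y,w)$ choose $u$ with probability $Q_{a-1}(u)(1+\sgn(y)f_w(u))$. Let $G(x,w)$ choose $\omega$ with probability $\nu(\omega)(1+\sgn(x)g_w(\omega))$. Both maps then replace their letters by draws from the corresponding densities.

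Property (i) is immediate. For (ii), the probability of the letters $(u,\omega)$ is
\[
Q_{a-1}(u)\nu(\omega)\Big(1+\frac{\bar\rho}{|\Omega|}\sum_wf_w(u)g_w(\omega)\Big)=Q_{a-1}(u)\nu(\omega)\big(1+\Delta(u,\omega)\big)=Q_a(u,\omega).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:median}]
Apply Corollary~\ref{cor:hard} with $r=k$ to obtain $\rho_2,\dots,\rho_k$ and $\delta$. Let $L=3+\sqrt{2\ln k}$ and $\eps_0=\frac16(6L)^{-k}\min_a\rho_a$. For $\eps<\eps_0$, put $\theta=\eps/5$, and take $h$ and $\tau$ from Lemma~\ref{lem:clip}. Then
\[
\lambda:=\frac{\tau}{2\theta L}\in\Big[\frac1{6L},\frac1{5L}\Big].
\]

Let $\Omega=\{+,-,0\}$. Define the distributions $\nu=(\lambda,\lambda,1-2\lambda)$ and $\nu'=(\lambda+\tau,\lambda-\tau,1-2\lambda)$ on $\Omega$, and the densities
\[
A_\pm=\frac{h_\pm\,\phi}{\tau},\qquad A_0=\frac1{1-2\lambda}\Big(1-\frac{|h|}{2\theta L}\Big)\phi .
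\]
Mixing these densities according to $\nu$ gives $\phi$. Mixing them according to $\nu'$ gives $(1+h)\phi$.

Obtain $Q$ from $\nu'^{\otimes k}$ by moving mass $\tau$ from the word $(+,\dots,+)$ to the word $(-,\dots,-)$. This is possible because
\[
\zeta:=\tau\lambda^{-k}\le\eps(6L)^k/12<1/72 .
\]
Every one-dimensional marginal of $Q$ equals $\nu$. Since $k\tau/\lambda=k\lambda^{k-1}\zeta\le\zeta$, we have $|\nu'^{\otimes k}/\nu^{\otimes k}-1|\le e^\zeta-1\le2\zeta$. Therefore $|Q/\nu^{\otimes k}-1|\le\xi:=3\zeta$. Moreover, $8|\Omega|\xi=72\zeta\le6\eps(6L)^k\le\min_a\rho_a$. So the structure $D$ of Lemma~\ref{lem:perturb} is buildable from $(1,\rho_a)_{a=2}^k$.

Finally, let $\mu_0=(\theta,\dots,\theta)$. By Lemma~\ref{lem:clip},
\[
\TV\big(D,\cN(\mu_0,\bI_k)\big)\le\tau+k\,\TV\big((1+h)\phi,\phi_\theta\big)\le\frac{2\theta}5+\frac\theta{50}\le\frac\eps{10}.
\]
Since $\|\mu_0\|_2=\eps\sqrt k/5>2\cdot\eps\sqrt k/12$, Lemma~\ref{lem:est-to-det} and Corollary~\ref{cor:hard} complete the proof.
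\end{proof}

\section{Robust Sparse PCA}\label{sec:pca}

For PCA, the adversary erases the part of the spike that lies within each block, including the diagonal. We show that the resulting Gaussian distribution is buildable, and then deduce Theorem~\ref{thm:pca}.

\subsection{A Spike That No Block Reveals}

Let $u_a\in\R^k$ now denote the unit vector that is constant and positive on block $a$ and zero elsewhere. Put
\[
v_0=\frac1{\sqrt r}\sum_{a=1}^ru_a,\qquad \mathbf\Pi=\sum_{a=1}^ru_au_a^\top,\qquad \bS=\bI_k+\eta\,v_0v_0^\top,\qquad \bS'=\bS-\frac\eta r\,\mathbf\Pi .
\]
Thus $\bS'=\bI_k+\frac\eta r\sum_{a\ne b}u_au_b^\top$.

\begin{lemma}\label{lem:spike}
Suppose $r\ge\max\{2\eta,\ 2\eta^2/\rho^2\}$. Then $D=\cN(0,\bS')$ is buildable from $(s_a,\rho)_{a=2}^r$, and $\TV(D,\cN(0,\bS))\le\eta/(2\sqrt r)$.
\end{lemma}
\begin{proof}
We have $\bS'\succeq(1-\eta/r)\bI\succeq\bI/2$, and each block has identity covariance. Fix $a$. Let $\bS'_{<a}$ be the restriction of $\bS'$ to the first $a-1$ blocks, and let $z$ be the restriction of $\sum_{b<a}u_b$ to those blocks. Put $c=\eta/(r\rho)$. Since $c^2\|z\|_2^2\le\eta^2/(r\rho^2)\le1/2$, the matrix $\bS'_{<a}-c^2zz^\top$ is positive semidefinite.

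We use no seed, and we let $G$ be the identity. Let $F(y)=cyz+U$, where $U\sim\cN(0,\bS'_{<a}-c^2zz^\top)$ is fresh. Then (i) holds. For $(Y,X)\sim P_{s_a,\rho}$, the pair $(F(Y),X)$ is centered and jointly Gaussian. Its cross-covariance is $c\rho\,zu_a^\top=\frac\eta r\,zu_a^\top$, with $u_a$ restricted to block $a$. This gives (ii).

The matrices $\bS$ and $\mathbf\Pi$ commute, and $\bS\succeq\bI$. Hence $\bS^{-1}\bS'$ has at most $r$ eigenvalues different from $1$, and each has the form $1-x$ with $0\le x\le\eta/r\le1/2$. In this range, $-x-\ln(1-x)\le x^2$. The Kullback--Leibler divergence of $D$ from $\cN(0,\bS)$ is therefore at most $\eta^2/(2r)$. Pinsker's inequality gives the claimed distance.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pca}}

\begin{proof}
Let $\rho$ be the constant of Hypothesis~\ref{hyp:B}, and choose
\[
r\ge\max\{3,\ 2\eta,\ 2\eta^2/\rho^2,\ 25\eta^2/\eps^2,\ 2/\kappa\}.
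\]
Take the block sizes and $\delta$ from Corollary~\ref{cor:hard}, let $k=k_r$, and let $D$ be as in Lemma~\ref{lem:spike}. Then $\TV(D,\cN(0,\bS))\le\eps/10$.

Suppose that an algorithm as in the theorem exists. Run it, and reject if its output $\widehat v$ is not a unit vector. Otherwise, estimate the variance along $\widehat v$ from a large constant number of fresh samples. Accept if the estimate exceeds $1+\eta\kappa/4$.

On $\cN(0,\bI_d)$ this variance is $1$, so we accept with probability at most $0.05$. Now suppose that $D$ is planted, and let $v$ be the corresponding copy of $v_0$ in $\R^d$. By Lemma~\ref{lem:couple}, $\langle\widehat v,v\rangle^2\ge\kappa$ with probability at least $0.7$. On this event the variance along $\widehat v$ is at least $1+\eta\kappa-\eta/r\ge1+\eta\kappa/2$. So we accept with probability at least $0.7\cdot0.95$.

We have detected $D$ in time $O(d^{1+\delta})$, contradicting Corollary~\ref{cor:hard}.
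\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that dimension-independent error in robust sparse estimation requires super-linear time, provided that unbalanced correlation detection does. Several questions remain.

First, we do not determine the exponent. Suppose that Hypothesis~\ref{hyp:B} holds with $\gamma=\Omega(\beta)$ and $s=\beta^{-O(1)}$, which is consistent with the known algorithms. The proof of Theorem~\ref{thm:mean} then gives $k=2^{O(r)}$ and $\delta=2^{-O(r)}$ for error $\Omega(\eps\sqrt{r/\log r})$. It would be interesting to obtain a $\delta$ that does not depend on the error, ideally one that matches the balanced light bulb problem.

Second, our bound at fixed $\eps$ grows slowly with $k$. It does not exclude an almost-linear time algorithm with error $\eps\sqrt{\log k}$, although we know of nothing close to this.

Third, we do not know whether Hypothesis~\ref{hyp:A} suffices for Theorem~\ref{thm:mean}. The exponents $\beta_a$ decay geometrically, while hashing solves the instances with $\rho^2\ge\beta_a$. With single coordinates as blocks, our argument can therefore use only $O(\log(1/\eps))$ blocks. This stops just short of ruling out error $C\eps\sqrt{\log(1/\eps)}$ for a large constant $C$.

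Finally, our adversary deletes inliers as well as adding outliers, so the theorems do not cover Huber's contamination model.

\begin{thebibliography}{DKKLMS16}\small
\bibitem[Alm19]{Alm19} J. Alman. An illuminating algorithm for the light bulb problem. \emph{SOSA}, 2019.
\bibitem[ALPPW26]{ALPPW26} J. Alman, B. Li, N. Pant, K. Pratt, and R. Williams. Finding hypercliques faster than brute force. arXiv:2611.05082, 2026.
\bibitem[ALRW17]{ALRW17} A. Andoni, T. Laarhoven, I. Razenshteyn, and E. Waingarten. Optimal hashing-based time-space trade-offs for approximate near neighbors. \emph{SODA}, 2017.
\bibitem[AV26]{AV26} J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
\bibitem[AZ23]{AZ23} J. Alman and H. Zhang. Generalizations of matrix multiplication can solve the light bulb problem. \emph{FOCS}, 2023.
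\bibitem[BB20]{BB20} M. Brennan and G. Bresler. Reducibility and statistical-computational gaps from secret leakage. \emph{COLT}, 2020.
\bibitem[BBH18]{BBH18} M. Brennan, G. Bresler, and W. Huleihel. Reducibility and computational lower bounds for problems with planted sparse structure. \emph{COLT}, 2018.
\bibitem[BDLS17]{BDLS17} S. Balakrishnan, S. S. Du, J. Li, and A. Singh. Computationally efficient robust sparse estimation in high dimensions. \emph{COLT}, 2017.
\bibitem[CDG19]{CDG19} Y. Cheng, I. Diakonikolas, and R. Ge. High-dimensional robust mean estimation in nearly-linear time. \emph{SODA}, 2019.
\bibitem[DHL19]{DHL19} Y. Dong, S. B. Hopkins, and J. Li. Quantum entropy scoring for fast robust mean estimation and improved outlier detection. \emph{NeurIPS}, 2019.
\bibitem[DK23]{DK23} I. Diakonikolas and D. M. Kane. \emph{Algorithmic High-Dimensional Robust Statistics}. Cambridge University Press, 2023.
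\bibitem[DKKLMS16]{DKKLMS16} I. Diakonikolas, G. Kamath, D. M. Kane, J. Li, A. Moitra, and A. Stewart. Robust estimators in high dimensions without the computational intractability. \emph{FOCS}, 2016.
\bibitem[DKKPS19]{DKKPS19} I. Diakonikolas, D. M. Kane, S. Karmalkar, E. Price, and A. Stewart. Outlier-robust high-dimensional sparse estimation via iterative filtering. \emph{NeurIPS}, 2019.
\bibitem[DKS17]{DKS17} I. Diakonikolas, D. M. Kane, and A. Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. \emph{FOCS}, 2017.
\bibitem[DS18]{DS18} Y. Dagan and O. Shamir. Detecting correlations with little memory and communication. \emph{COLT}, 2018.
\bibitem[GHPS26]{GHPS26} S. Garg, J. Hastings, C. Pabbaraju, and V. Sharan. A unified approach to memory-sample tradeoffs for detecting planted structures. arXiv:2603.00770, 2026.
\bibitem[GM84]{GM84} S. Goldwasser and S. Micali. Probabilistic encryption. \emph{J. Comput. Syst. Sci.}, 1984.
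\bibitem[HS23]{HS23} S. Hirahara and N. Shimizu. Hardness self-amplification: simplified, optimized, and unified. \emph{STOC}, 2023.
\bibitem[IP26]{IP26} G. Iakovidis and A. Pensia. Fast algorithms for sparse PCA and robust sparse estimation. arXiv:2609.09701, 2026.
\bibitem[JL09]{JL09} I. M. Johnstone and A. Y. Lu. On consistency and sparsity for principal components analysis in high dimensions. \emph{J. Amer. Statist. Assoc.}, 2009.
\bibitem[KKK18]{KKK18} M. Karppa, P. Kaski, and J. Kohonen. A faster subquadratic algorithm for finding outlier correlations. \emph{ACM Trans. Algorithms}, 2018.
\bibitem[LRV16]{LRV16} K. A. Lai, A. B. Rao, and S. Vempala. Agnostic estimation of mean and covariance. \emph{FOCS}, 2016.
\bibitem[MW15]{MW15} Z. Ma and Y. Wu. Computational barriers in minimax submatrix detection. \emph{Ann. Statist.}, 2015.
\bibitem[Ope26]{Ope26} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, 2026.
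\bibitem[Pen24]{Pen24} A. Pensia. A sub-quadratic time algorithm for robust sparse mean estimation. arXiv:2403.04726, 2024.
\bibitem[Val88]{Val88} L. G. Valiant. Functionality in neural nets. \emph{COLT}, 1988.
\bibitem[Val15]{Val15} G. Valiant. Finding correlations in subquadratic time, with applications to learning parities and the closest pair problem. \emph{J. ACM}, 2015.
\end{thebibliography}

\appendix
\section{Details Deferred from Sections~\ref{sec:intro} and~\ref{sec:prelim}}

\subsection{Hypothesis~\ref{hyp:B} Implies Hypothesis~\ref{hyp:A}}\label{app:hyp}

We show that if $(\beta,s,\rho)$ is $\gamma$-hard, then so is $(\beta,1,\sigma)$ for $\sigma=\rho/\sqrt s$. Suppose that an algorithm with runtime $O(N^{1+\gamma})$ solves the latter problem for infinitely many $N$, and take an instance of the former.

Keep each feature with probability $1/s$, and replace the others by fresh noise in every sample. Then permute both lists at random. With probability $(1-1/s)^{s-1}\ge1/e$, exactly one element of $S$ is kept. On that event we have a random instance with one partner and correlation $\sigma$, and the algorithm finds $j^*$ with probability at least $0.9$.

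A candidate $j$ can be checked in time $O(N\log N)$, with error probability $o(1)$. Indeed, $O(\log N)$ fresh samples of the original instance reveal whether some feature has correlation $\sigma$ with $y_j$. Twenty repetitions thus find $j^*$ with probability greater than $0.9$, a contradiction.

\subsection{Proof of Lemma~\ref{lem:clip}}\label{app:clip}

Since $\phi_\theta(x)/\phi(x)=e^{\theta(x-\theta/2)}$, the function $h\phi$ equals $\phi_\theta-\phi$ on the interval $|x-\theta/2|\le L$ and vanishes elsewhere. Reflection about $\theta/2$ preserves this interval and exchanges $\phi$ with $\phi_\theta$. Hence $\int h\phi=0$. Clearly $h>-1$, and $|e^t-1|\le2|t|$ for $|t|\le1$ gives $|h|\le2\theta L$. This proves (a).

By the same symmetry,
\[
\TV\big((1+h)\phi,\phi_\theta\big)=\int_{\theta/2+L}^\infty(\phi_\theta-\phi)=\Phi(L+\theta/2)-\Phi(L-\theta/2)\le\theta\,\phi(L-1/2).
\]
We have $(L-1/2)^2\ge(5/2)^2+2\ln r$, so $\phi(L-1/2)\le\phi(5/2)/r\le1/(50r)$. This proves (b).

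Finally,
\[
\tau=\big[\Phi(\theta/2)-\Phi(-\theta/2)\big]-\big[\Phi(L+\theta/2)-\Phi(L-\theta/2)\big].
\]
This lies between $\theta\,(\phi(1/2)-\phi(5/2))\ge\theta/3$ and $\theta\,\phi(0)\le2\theta/5$, which proves (c). \qed

\end{document}
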